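\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\IH}{\mathsf H}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
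\DeclareMathOperator{\ssupp}{sing\,supp}

\begin{document}

\title[Mean Value Operators in Arbitrary Rank]{Surjectivity of Mean Value and
Convolution Operators on Symmetric Spaces of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a symmetric space $X=G/K$ of noncompact type, we show that averaging over
the translates of any $K$-orbit maps the smooth functions onto themselves.
This proves a conjecture of Christensen, Gonzalez and Kakehi. The exact loss
of local Sobolev regularity is half the dimension of the orbit. Surjectivity
holds more generally for every nonzero $K$-invariant kernel supported on
finitely many orbits. All these operators are also surjective on the space of
all distributions: for a compactly supported $K$-invariant kernel, we prove
that this is equivalent to slow decrease of the spherical transform.
\end{abstract}

\maketitle

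\section{Introduction}

Each point $y$ of a symmetric space $X=G/K$ of noncompact type determines a
mean value operator
\[
M^yf(g\cdot o)=\int_K f(gk\cdot y)\,dk .
\]
Christensen, Gonzalez and Kakehi \cite{CGK} proved that $M^y$ maps
$\cE(X)=C^\infty(X)$ onto itself when $X$ has rank one, when $G$ is complex,
and when $y=\exp H\cdot o$ with $\alpha(H)$ sufficiently large for every
positive root $\alpha$. They conjectured that no restriction is needed
(\cite{CGK}, after Theorem 8.1). We prove this, together with three stronger
statements. Each holds on every $X$.
\begin{enumerate}
\item[(a)] For every $y$, the operator $M^y$ is surjective on $\cE(X)$
(Theorem \ref{T:mean}).
\item[(b)] The equation $M^yu=f$ has a solution in the local Sobolev space of
order $s$ for every $f$ in the local Sobolev space of order $t$ if and only if
$t\ge s+\frac12\dim(K\cdot y)$ (Theorem \ref{T:sobolev}).
\item[(c)] Convolution with any nonzero $K$-invariant distribution supported
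on finitely many $K$-orbits is surjective on $\cE(X)$
(Theorem \ref{T:orbits}).
\item[(d)] Convolution with a compactly supported $K$-invariant distribution
is surjective on $\cD'(X)$ if and only if its spherical transform is slowly
decreasing (Theorem \ref{T:dist}). In particular, the operators in (a) and (c)
are surjective on $\cD'(X)$.
\end{enumerate}

Statement (c) is the counterpart on $X$ of Ehrenpreis's theorem on finitely
supported distributions \cite{Eh55}. It contains both (a) and Helgason's
theorem on invariant differential operators \cite{He73}. Statement (d) is the
counterpart of a theorem in \cite{Eh60}. The closest earlier result is that of
Gonzalez, Wang and Kakehi \cite{GWK}, who showed that slow decrease is
necessary for surjectivity on $\cE(X)$ and is equivalent to the existence of a
fundamental solution, and who treated $K$-invariant distributions.
Surjectivity of invariant differential operators on $\cD'(X)$ has been
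addressed through topological Paley--Wiener theorems by Eguchi \cite{Eg} and
Danielsen \cite{Dn}. Singular supports, on which our proof of (d) turns, were
studied for $K$-finite distributions by Dadok \cite{Da}. Papageorgiou
\cite{Pa} extended the rank one theorem of \cite{CGK} to harmonic $NA$ groups.

Statements (a) and (b) come from a two-sided estimate for the spherical
function $\varphi_\lambda(y)$ as a function of $\lambda$
(Theorem \ref{T:size}). Its upper half, and the asymptotics along a fixed ray,
are due to Duistermaat, Kolk and Varadarajan (\cite{DKV}, Theorems 11.1 and
9.1). For estimates that are uniform in $y$, see \cite{Ma,BMMP,LZ}. What we add
is a matching lower bound that is uniform in all directions of $\lambda$,
including those near the walls.

Statements (c) and (d) come from splitting the product of a plane wave and a
finite dimensional matrix coefficient into joint eigenfunctions. The idea of
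such a splitting goes back to Kostant \cite{Ko}, and the resulting difference
equations in $\lambda$ are of a known type \cite{Ch,DE}. We need a bound for
the splitting as the degree grows. The division lemma of Section
\ref{S:division} and the functional analysis in the appendix are
H\"ormander's \cite{Ho62}.

\section{Slow Decrease and Division}\label{S:division}

We write $\|F\|_{z,r}$ for the supremum of $|F|$ on the closed ball in
$\cc^l$ with center $z$ and radius $r$.

\begin{definition}
An entire function $F$ is \emph{slowly decreasing} if there is $A_0>0$ such
that $\|F\|_{\xi,A_0\log(2+|\xi|)}\ge(A_0+|\xi|)^{-A_0}$ for all
$\xi\in\rr^l$.
\end{definition}

A bound $\|F\|_{\xi,r}\ge c(1+|\xi|)^{-n}$ with fixed $r,c,n>0$ implies slow
decrease. Hadamard's three circles theorem, applied on complex lines, gives for
holomorphic $F$ and $r_1<r_2<r_3$
\begin{equation}\label{E:three}
\|F\|_{z,r_2}\le\|F\|_{z,r_1}^{1-\theta}\,\|F\|_{z,r_3}^{\theta},
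\qquad \theta=\frac{\log(r_2/r_1)}{\log(r_3/r_1)}.
\end{equation}

\begin{lemma}[H\"ormander]\label{L:division}
If $F\not\equiv0$ and $g$ are holomorphic near the closed ball with center $z$
and radius $3r$, then
\[
|g(z)|\le\|Fg\|_{z,3r}\,\|F\|_{z,3r}\,\|F\|_{z,r}^{-2}.
\]
\end{lemma}

\begin{proof}
Normalize $\|F\|_{z,3r}=1$ and choose $z_0$ with $|z_0-z|\le r$ and
$|F(z_0)|=\|F\|_{z,r}$. In a complex line through $z$ and $z_0$, take the
circle of radius $3r$ about $z$. Its Poisson kernel at $z_0$ is at least
$1/2$, and $\log|F|\le0$. So the mean of $\log|F|$ on the circle is at least
$2\log|F(z_0)|$. Finally, $\log|g(z)|$ is at most the mean of
$\log|Fg|-\log|F|$.
\end{proof}

A positive function $\omega$ on $\rr^l$ is a \emph{tempered weight} if
$\omega(\xi+\eta)\le C(1+|\eta|)^n\omega(\xi)$ for some $C$ and $n$.

\section{Symmetric Spaces: Notation and the Fourier Transform}

The standard facts in this section are in \cite{GGA,GASS}. The group $G$ is
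connected, noncompact and semisimple with finite center, and $K$ is a maximal
compact subgroup. Let $\vartheta$ be the Cartan involution,
$\fg=\mathfrak k+\fp$ the Cartan decomposition, and $\fa\subset\fp$ a maximal
abelian subspace, of dimension $l$. We give $\fg$ the norm
$|U|^2=-\langle U,\vartheta U\rangle$ defined by the Killing form. The symbols
$\Sigma^+$, $\Sigma_0^+$, $m_\alpha$, $\rho$, $W$ denote the positive roots,
the indivisible positive roots, the multiplicities, the half sum of positive
roots with multiplicity, and the Weyl group. The simple roots are
$\alpha_1,\dots,\alpha_l$, and $\Lambda$ is the lattice they generate. Put
\[
\reg\xi=\min_j\langle\xi,\alpha_j\rangle\qquad(\xi\in\fa^*),
\]
and call $\xi$ \emph{dominant} if $\reg\xi\ge0$.

Let $M$ and $M'$ be the centralizer and normalizer of $\fa$ in $K$. Put
$P=MAN$, $B=K/M=G/P$ and $\bar\fn=\vartheta\fn$. Define $\IH(g)\in\fa$ by
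$g\in K\exp\IH(g)\,N$. Write $|x|$ for the distance from $o=eK$ to $x$, and
$X_R=\{x:|x|\le R\}$.

Let $\mathbb D(X)$ be the algebra of invariant differential operators, $\Gamma$
the Harish-Chandra isomorphism, and $\cE_\lambda(X)$ the space of smooth $u$
with $Du=\Gamma(D)(i\lambda)u$ for all $D\in\mathbb D(X)$. This space contains
the plane wave and the spherical function
\begin{equation}\label{E:spherical}
e_\lambda(n\exp H\cdot o)=e^{(i\lambda+\rho)(H)},\qquad
\varphi_\lambda(g\cdot o)=\int_Ke^{(i\lambda-\rho)(\IH(gk))}\,dk .
\end{equation}
We have $\varphi_{w\lambda}=\varphi_\lambda$ for $w\in W$. The $K$-average of
$u\in\cE_\lambda(X)$ is $u(o)\varphi_\lambda$.

The Fourier transform of $v\in\cE'(X)$ is
$\widetilde v(\lambda,kM)=\langle v,e_{-\lambda}(k^{-1}\,\cdot\,)\rangle$. Let
$\cE'_K(X)$ be the space of $K$-invariant elements of $\cE'(X)$. For
$\mu\in\cE'_K(X)$ the transform is
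$\widetilde\mu(\lambda)=\langle\mu,\varphi_{-\lambda}\rangle$, and
$|\widetilde\mu(\lambda)|\le C(1+|\lambda|)^Ce^{C|\operatorname{Im}\lambda|}$.
The operators $c_\mu v=v*\mu$ commute with $G$ and with each other, and
\begin{equation}\label{E:eigen}
\langle v*\mu,u\rangle=\widetilde\mu(\lambda)\,\langle v,u\rangle
\qquad(v\in\cE'(X),\ u\in\cE_{-\lambda}(X)).
\end{equation}
The transpose of $c_\mu$ is $c_{\mu^\vee}$, where $\mu^\vee\in\cE'_K(X)$ has
transform $\widetilde\mu(-\lambda)$.

If $\phi\in\cD(X)$ is supported in $X_R$, then $\widetilde\phi(\cdot,b)$ is the
Euclidean Fourier transform of a smooth function supported in
$\{|H|\le R\}$. Conversely, every $W$-invariant Euclidean transform of this
kind is $\widetilde\phi$ for a $K$-invariant $\phi\in\cD(X_R)$.

The Sobolev space $L^2_s(X)$ has the norm
\begin{equation}\label{E:plancherel}
\|v\|_s^2=\int_{\fa^*}\int_B|\widetilde v(\xi,b)|^2(1+|\xi|)^{2s}
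|\mathbf c(\xi)|^{-2}\,db\,d\xi .
\end{equation}
The inner integral is $W$-invariant in $\xi$. The space $L^2_{s,\loc}(X)$ is
the usual local Sobolev space of order $s$. By the Gindikin--Karpelevich
formula, $|\mathbf c(\xi)|^{-1}\asymp|\pi(\xi)|\,\varpi(\xi)$, where
\[
\pi(\xi)=\prod_{\alpha\in\Sigma_0^+}\langle\xi,\alpha\rangle,\qquad
\varpi(\xi)=\prod_{\alpha\in\Sigma_0^+}
(1+|\langle\xi,\alpha\rangle|)^{(m_\alpha+m_{2\alpha})/2-1}.
\]

\begin{theorem}[\cite{CGK}, Theorem 5.1; \cite{GWK}]\label{T:template}
Let $\mu\in\cE'_K(X)$. If $\widetilde\mu$ is slowly decreasing, then
$c_\mu\cE(X)=\cE(X)$. If $u*\mu=\delta_o$ for some $u\in\cD'(X)$, then
$\widetilde\mu$ is slowly decreasing.
\end{theorem}

\section{The Size of the Spherical Function}

Fix an arbitrary $H\in\fa$ and let $y=\exp H\cdot o$. Constants in this section
may depend on $H$. For $Y$ in the orbit $W\cdot H$ and $\xi\in\fa^*$, put
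\[
\Theta_Y(\xi)=\prod_{\alpha\in\Sigma^+,\ \alpha(Y)\ne0}
(1+|\langle\xi,\alpha\rangle|)^{-m_\alpha/2},\qquad
\Theta=\sum_{Y\in W\cdot H}\Theta_Y .
\]
Then $\Theta$ is an even, $W$-invariant tempered weight. The multiplicities
occurring in each $\Theta_Y$ add up to $d=\dim(K\cdot y)$. Hence
\begin{equation}\label{E:theta}
\Theta(\xi)\ge c(1+|\xi|)^{-d/2},\qquad
\Theta(\tau\rho)\asymp\tau^{-d/2}\quad(\tau\ge1).
\end{equation}

\begin{theorem}\label{T:size}
For every $r>0$ there are $c,C>0$ such that, for all $\xi\in\fa^*$,
\[
c\,\Theta(\xi)\le\sup_{\eta\in\fa^*,\,|\eta|\le r}|\varphi_{\xi+\eta}(y)|
\le\sup_{\zeta\in\fa^*_\cc,\,|\zeta|\le r}|\varphi_{\xi+\zeta}(y)|
\le C\,\Theta(\xi).
\]
\end{theorem}

By $W$-invariance we may take $\xi$ dominant, and we do so throughout the
section. With $a_t=\exp tH$, formula \eqref{E:spherical} reads
\[
\varphi_{\xi+\zeta}(y)=\int_Be^{iS_\xi}g_\zeta\,db,\qquad
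S_\xi(gP)=\xi\bigl(\IH(a_1g)-\IH(g)\bigr),\qquad
g_\zeta(kM)=e^{(i\zeta-\rho)(\IH(a_1k))}.
\]
Let $V$ be the vector field of the flow $b\mapsto a_t\cdot b$ on $G/P$, and put
$Q_\xi=VS_\xi$. We will integrate by parts along $V$, which works for all
dominant $\xi$ at once.

By the Cartan--Helgason theorem (\cite{GGA}, Ch.~V, Theorem 4.1), there are
finite dimensional representations of $G$ with unit vectors $v_1,\dots,v_l$
fixed by $MN$, whose $\fa$-weights $\omega_j$ satisfy
$\langle\omega_j,\alpha_j\rangle>0$ and $\langle\omega_j,\alpha_i\rangle=0$ for
$i\ne j$. We use inner products for which $K$ is unitary and $\fp$ is
self-adjoint. Then $\omega_j(\IH(g))=\log|gv_j|$. Write
$\xi=\sum\xi_j\omega_j$, so that $\xi_j\ge0$.

Write $U\in\bar\fn$ as $\sum_{\alpha\in\Sigma^+}U_\alpha$ with
$U_\alpha\in\fg_{-\alpha}$. The adjoint $-\vartheta U_\alpha$ of $U_\alpha$
kills $v_j$, and $[-\vartheta U_\alpha,U_\alpha]=|U_\alpha|^2H_\alpha$, where
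$H_\alpha\in\fa$ is dual to $\alpha$. Therefore
\begin{equation}\label{E:norm}
|Uv_j|^2=\sum_\alpha\langle\omega_j,\alpha\rangle|U_\alpha|^2,\qquad
|U|_\xi^2:=\sum_j\xi_j|Uv_j|^2=\sum_\alpha\langle\xi,\alpha\rangle|U_\alpha|^2 .
\end{equation}
Let $Z(g)$ be the $\bar\fn$-component of $\Ad(g^{-1})H$ in
$\fg=\bar\fn\oplus(\fm+\fa+\fn)$.

\begin{lemma}\label{L:Q}
The following hold uniformly for dominant $\xi$.
\begin{enumerate}
\item[(i)] $Q_\xi(gP)\asymp|Z(g)|_\xi^2$ for $g$ in any compact subset of $G$.
\item[(ii)] $|V^nQ_\xi|\le C_nQ_\xi$ for all $n\ge0$.
\item[(iii)] $\int_B(1+Q_\xi)^{-n_0}\,db\le C\,\Theta(\xi)$, where
$n_0=|\Sigma^+|\dim N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in K$ put $\psi_j(t)=\log|a_tkv_j|$. Then
$S_\xi(a_t\cdot kM)=\sum_j\xi_j(\psi_j(t+1)-\psi_j(t))$, so
\[
V^nQ_\xi(kM)=\sum_j\xi_j\int_0^1\psi_j^{(n+2)}(t)\,dt .
\]
Let $p_s$ be the squared norm of the component of $kv_j$ on which $H$ has
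eigenvalue $s$. Then $\sum p_s=1$ and
\[
\psi_j''(t)=\Bigl(\sum_sp_se^{2ts}\Bigr)^{-2}
\sum_{s,s'}p_sp_{s'}(s-s')^2e^{2t(s+s')} .
\]
Put $\nu_j(kM)=\frac12\sum p_sp_{s'}(s-s')^2$. On $[0,1]$ we have
$\psi_j''\asymp\nu_j$ and $|\psi_j^{(n+2)}|\le C_n\nu_j$. Thus
$Q_\xi\asymp\sum\xi_j\nu_j$, and (ii) follows.

Next, $\nu_j(gP)=|Hgv_j\wedge gv_j|^2/|gv_j|^4$, and
$Hgv_j\wedge gv_j=g(Z(g)v_j\wedge v_j)$. Since $Z(g)v_j\perp v_j$, we get
$\nu_j(gP)\asymp|Z(g)v_j|^2$ on compact sets. This proves (i).

For (iii), the Bruhat decomposition shows that $B$ is covered by finitely many
sets $\{w\exp(U)P:|U|<C\}$, with $w\in M'$ and $U\in\bar\fn$. On each of them
$db\asymp dU$. With $Y=\Ad(w^{-1})H$ we have $Z(w\exp U)=e^{-\ad U}Y-Y$. Its
component $Z_\alpha$ equals $-\alpha(Y)U_\alpha$ plus a polynomial in the
$U_\beta$ of lower height. By (i),
\[
(1+Q_\xi)^{-n_0}\le C\prod_{\alpha(Y)\ne0}
\bigl(1+\langle\xi,\alpha\rangle|Z_\alpha|^2\bigr)^{-\dim N}.
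\]
Integrate over the $U_\alpha$ in order of decreasing height. Each $\alpha$ with
$\alpha(Y)\ne0$ contributes at most
$C(1+\langle\xi,\alpha\rangle)^{-m_\alpha/2}$, and each other $\alpha$ at most
$C$. The result is at most $C\,\Theta_Y(\xi)$.
\end{proof}

We have $e^{iS_\xi}=(1+iQ_\xi)^{-1}(1+V)e^{iS_\xi}$. By (ii),
$|V^j(1+iQ_\xi)^{-1}|\le C_j(1+Q_\xi)^{-1}$. Integrating by parts $n$ times
gives, for $g\in C^\infty(B)$,
\begin{equation}\label{E:parts}
\Bigl|\int_Be^{iS_\xi}g\,db\Bigr|
\le C_n\int_B(1+Q_\xi)^{-n}\max_{j\le n}|V^jg|\,db .
\end{equation}
Taking $g=g_\zeta$ and using (iii) proves the upper bound in
Theorem \ref{T:size}.

\begin{proposition}\label{P:asymptotic}
There are constants $\gamma_Y\ne0$ such that, as $\reg\xi\to\infty$,
\[
\varphi_{\xi+\zeta}(y)=\sum_{Y\in W\cdot H}\gamma_Y\,\Theta_Y(\xi)\,
e^{i(\xi+\zeta)(Y)}+o(\Theta(\xi)),
\]
uniformly for $\zeta$ in compact subsets of $\fa^*_\cc$. No condition is
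imposed on the ratios of the numbers $\langle\xi,\alpha_j\rangle$.
\end{proposition}

\begin{proof}
Let $\chi\in\cD((-2,2))$ equal $1$ on $[-1,1]$, and let $R\ge1$. By
Lemma \ref{L:Q}(ii), the functions $V^j[\chi(Q_\xi/R)]$ are bounded
independently of $\xi$ and $R$. So \eqref{E:parts} with $n=n_0+1$ gives
\begin{equation}\label{E:tail}
\Bigl|\int_Be^{iS_\xi}\bigl(1-\chi(Q_\xi/R)\bigr)g_\zeta\,db\Bigr|
\le CR^{-1}\Theta(\xi).
\end{equation}

We now fix $R$ and study the rest of the integral. For $k\in K$ we have
$\Ad(k^{-1})H\in\fp$. So $Z(k)=0$ exactly when $\Ad(k^{-1})H$ lies in $\fa$,
and hence in $W\cdot H$. Also $Q_\xi(kM)\ge c(\reg\xi)|Z(k)|^2$. As
$\reg\xi\to\infty$, the support of $\chi(Q_\xi/R)$ therefore lies in
arbitrarily small neighborhoods of the disjoint compact manifolds
\[
B_Y=\{kM:\Ad(k^{-1})H=Y\}=K_HwM/M\qquad(Y\in W\cdot H).
\]
Here $K_H$ is the centralizer of $H$ in $K$, and $w\in M'$ satisfies
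$\Ad(w^{-1})H=Y$.

Let $\bar\fn^Y$ be the sum of the $\fg_{-\alpha}$ with $\alpha\in\Sigma^+$ and
$\alpha(Y)\ne0$. It is $M$-stable, and $U\mapsto w\exp(U)P$ maps it to a slice
complementary to $B_Y$ at $wP$. The $K_H$-translates of a small ball in this
slice form a tubular neighborhood of $B_Y$. The functions $S_\xi$, $Q_\xi$ and
$g_\zeta$ are $K_H$-invariant. So the integral over this neighborhood becomes
an integral over the ball in $\bar\fn^Y$, against a smooth density
$J_Y(U)\,dU$ with $J_Y(0)>0$.

Put $U_t=e^{t\ad Y}U$ and $E(U)=\sum_{n\ge0}U^n/(n+1)!$. For small $U$ and
$0\le t\le1$,
\[
h(t):=\xi(\IH(\exp U_t))
=\tfrac12\sum_j\xi_j\log\bigl(1+|E(U_t)U_tv_j|^2\bigr)
=\tfrac12|U_t|_\xi^2+O(|U|\,|U|_\xi^2).
\]
The $t$-derivative of the remainder obeys the same bound, because
$|\dot U_t|\le C|U|$ and, by \eqref{E:norm}, $|\dot U_tv_j|\le C|Uv_j|$. At the
point $w\exp(U)P$ we have $S_\xi=\xi(Y)+h(1)-h(0)$ and $Q_\xi=h'(1)-h'(0)$. In
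the variables $U'_\alpha=\langle\xi,\alpha\rangle^{1/2}U_\alpha$ this becomes
\[
S_\xi=\xi(Y)+q_Y(U')+O(|U||U'|^2),\qquad Q_\xi=q_Y^+(U')+O(|U||U'|^2),
\]
where
\[
q_Y(U')=\tfrac12\sum_\alpha(e^{-2\alpha(Y)}-1)|U'_\alpha|^2,\qquad
q_Y^+(U')=\sum_\alpha\alpha(Y)(1-e^{-2\alpha(Y)})|U'_\alpha|^2 .
\]
On $\bar\fn^Y$ the form $q_Y$ is nondegenerate and $q_Y^+$ is positive
definite. If the ball is small enough, then $|U'|^2\le CR$ on the support of
$\chi(Q_\xi/R)$. There $|U|\le(\reg\xi)^{-1/2}|U'|\to0$. Also
$dU=\Theta_Y(\xi)(1+o(1))\,dU'$. The contribution of the neighborhood of $B_Y$
is thus
\[
\Theta_Y(\xi)\,e^{i(\xi+\zeta)(Y)}\Bigl(J_Y(0)\,e^{-\rho(Y)}
\int_{\bar\fn^Y}e^{iq_Y(U')}\chi\bigl(q_Y^+(U')/R\bigr)\,dU'+o(1)\Bigr).
\]
As $R\to\infty$, the last integral tends to the Fresnel integral of $q_Y$, by
Parseval's formula. That limit is nonzero. In view of \eqref{E:tail}, letting
first $\reg\xi\to\infty$ and then $R\to\infty$ proves the proposition.
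\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:size}]
Suppose that it fails. Then there are dominant $\xi_n$ for which the entire
functions $\zeta\mapsto\varphi_{\xi_n+\zeta}(y)/\Theta(\xi_n)$ tend to $0$ on a
real ball. By the upper bound they form a normal family. Every limit vanishes
on a real ball, hence identically. So they tend to $0$ locally uniformly on
$\fa^*_\cc$.

Since $\Theta$ is tempered, for each fixed $t>0$ we have
\[
\sup_{|\zeta|\le1}|\varphi_{\xi_n+t\rho+\zeta}(y)|\big/\Theta(\xi_n+t\rho)
\longrightarrow0 .
\]
This remains true with $t=t_n$ if $t_n\to\infty$ slowly enough. Put
$\xi_n'=\xi_n+t_n\rho$, so that $\reg\xi'_n\to\infty$. By
Proposition \ref{P:asymptotic},
\[
\sum_Y\gamma_Y\frac{\Theta_Y(\xi_n')}{\Theta(\xi'_n)}\,e^{i\xi_n'(Y)}\,
e^{i\zeta(Y)}\longrightarrow0\qquad\text{uniformly for }|\zeta|\le1 .
\]
The functions $e^{i\zeta(Y)}$ are linearly independent, so all the
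coefficients tend to $0$. But the sum of their absolute values is at least
$\min_Y|\gamma_Y|>0$, a contradiction.
\end{proof}

\section{Mean Value Operators}

The operator $M^y$ depends only on $K\cdot y$, so we may keep the notation
$y=\exp H\cdot o$. It equals $c_\mu$, where $\mu$ is the invariant probability
measure on $K\exp(-H)\cdot o$, and $\widetilde\mu(\lambda)=\varphi_\lambda(y)$.
This function is slowly decreasing by Theorem \ref{T:size} and
\eqref{E:theta}. Theorem \ref{T:template} now gives the conjecture of
\cite{CGK}.

\begin{theorem}\label{T:mean}
For every symmetric space $X$ of noncompact type and every $y\in X$, the
operator $M^y\colon\cE(X)\to\cE(X)$ is surjective.
\end{theorem}

Because Theorem \ref{T:size} is two-sided, it also determines the regularity
of solutions.

\begin{theorem}\label{T:sobolev}
Let $y\in X$, $d=\dim(K\cdot y)$ and $s,t\in\rr$. Then
\[
L^2_{t,\loc}(X)\subset M^y\bigl(L^2_{s,\loc}(X)\bigr)
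\quad\text{if and only if}\quad t\ge s+d/2 .
\]
\end{theorem}

\begin{proof}
The transpose $T$ of $M^y$ multiplies Fourier transforms by
$F(\lambda)=\varphi_{-\lambda}(y)$. We first show that
\begin{equation}\label{E:apriori}
\|\phi\|_{-s-d/2}\le C_{R,s}\|T\phi\|_{-s}\qquad(\phi\in\cD(X_R)).
\end{equation}
Fix $b\in B$ and put $g(\lambda)=\pi(\lambda)\widetilde\phi(\lambda,b)$. By
Lemma \ref{L:division} and Theorem \ref{T:size},
$\Theta(\xi)|g(\xi)|\le C\|Fg\|_{\xi,3}$. Now $Fg$ is the Euclidean transform
of a function supported in the ball of radius $R+|y|$. Let $\chi\in\cD(\fa)$
equal $1$ on this ball. Then $Fg(\cdot+\zeta)$ is a constant multiple of the
convolution of $Fg$ with the transform of $\chi e^{-i\zeta}$. Hence, for every
$n$,
\[
\Theta(\xi)|g(\xi)|\le C_{R,n}\int_{\fa^*}(1+|\xi-\eta|)^{-n}|Fg(\eta)|\,d\eta .
\]
Multiply by the tempered weight $(1+|\xi|)^{-s}\varpi(\xi)$, apply Young's
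inequality in $L^2(\fa^*)$, square, and integrate over $b$. By
\eqref{E:plancherel} and \eqref{E:theta}, this gives \eqref{E:apriori}.

Let $f\in L^2_{s+d/2,\loc}(X)$. By \eqref{E:apriori} and the Hahn--Banach
theorem, for each $j\ge1$ there is $u_j\in L^2_s(X)$ with $M^yu_j=f$ on
$\{|x|<j\}$. Put $z_j=u_{j+1}-u_j$. Convolve $z_j$ with a $K$-invariant
mollifier supported in $X_1$ to obtain a smooth $z_j'$ with
$\|z_j-z_j'\|_s\le2^{-j}$. Then $M^yz'_j=0$ on $\{|x|<j-1\}$. The element
$u=u_1+\sum_j(z_j-z'_j)$ of $L^2_s(X)$ satisfies
\[
M^yu=f-\sum_jM^yz_j' .
\]
The last sum is locally finite, hence smooth. By Theorem \ref{T:mean} we can
remove it by adding a smooth function to $u$. This proves sufficiency.

Conversely, assume the inclusion. If $f\in L^2_t(X)$, write $f=M^yu$ with
$u\in L^2_{s,\loc}(X)$. Then
$|\langle f,\phi\rangle|=|\langle u,T\phi\rangle|\le C_f\|T\phi\|_{-s}$ for
$\phi\in\cD(X_1)$. By uniform boundedness,
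$\|\phi\|_{-t}\le C\|T\phi\|_{-s}$ on $\cD(X_1)$.

Let $\psi$ be the Euclidean transform of a smooth function supported in the
unit ball of $\fa$, with $\psi(0)=1$. Define the $K$-invariant function
$\phi_\tau\in\cD(X_1)$ by
$\widetilde{\phi_\tau}(\lambda)=\sum_{w\in W}\psi(w\lambda-\tau\rho)$. For large
$\tau$, the upper bound in Theorem \ref{T:size} and the rapid decay of $\psi$
give
\[
\|\phi_\tau\|_{-t}\ge c\,\tau^{-t}|\mathbf c(\tau\rho)|^{-1},\qquad
\|T\phi_\tau\|_{-s}\le C\tau^{-s}\Theta(\tau\rho)|\mathbf c(\tau\rho)|^{-1}.
\]
By \eqref{E:theta}, $t\ge s+d/2$.
\end{proof}

\section{The Case of Finitely Many Orbits}

We identify $X$ with the group $NA$, which then carries a left invariant
metric. Choose an orthonormal basis of $\fn$ for this metric consisting of
root vectors $E_j\in\fg_{\beta_j}$. Use the coordinates $(t,H)$ given by
$x=\exp(\sum t_jE_j)\exp H\cdot o$. For $\kappa=\sum k_j\alpha_j\in\Lambda$ put
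$|\kappa|_1=\sum|k_j|$.

Let $\cS_m$ be the span of the monomials $e^{\kappa(H)}t^\gamma$ with
$\kappa\in\Lambda$ and $|\kappa|_1+\sum\gamma_j|\beta_j|_1\le m$. Let
$\cS_m^\kappa$ be the span of those with a given $\kappa$. Write $\|g\|$ for
the sum of the absolute values of the coefficients of $g\in\cS_m$. Then
$\cS_m\cS_{m'}\subset\cS_{m+m'}$ and $\|gg'\|\le\|g\|\|g'\|$.

As a left invariant vector field on $NA$, $E_j$ is $e^{\beta_j(H)}$ times the
corresponding left invariant field on $N$. The latter has polynomial
coefficients and lowers $\sum\gamma_i|\beta_i|_1$ by $|\beta_j|_1$. So $E_j$
maps $\cS_m^\kappa$ into $\cS_m^{\kappa+\beta_j}$ with norm at most $Cm$. It
also commutes with multiplication by $e_{-\lambda}$.

We have $|H|\le|x|$. The distance from $o$ to $\exp(\sum t_jE_j)\cdot o$ is
then at most $2|x|$, which gives $|t_j|\le e^{C(1+|x|)}$. Differentiating along
left invariant fields, we obtain for $g\in\cS_m$ and $m\ge1$
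\begin{equation}\label{E:Cj}
\|g\,e_{-\lambda}\|_{C^j(X_R)}\le C_{j,R}\,(m+|\lambda|)^j\,
e^{C(1+R)(m+|\operatorname{Im}\lambda|)}\,\|g\| ,
\end{equation}
where the constant $C$ in the exponent depends only on $X$.

\begin{lemma}\label{L:split}
Let $f\in\cS_m$. There are rational functions
$\lambda\mapsto f_{\kappa,\lambda}\in\cS_m$, indexed by $\kappa\in\Lambda$ with
$|\kappa|_1\le m$ and without poles in the tube
$\reg(\operatorname{Re}\lambda)>0$, such that in this tube
\[
f=\sum_\kappa f_{\kappa,\lambda},\qquad
f_{\kappa,\lambda}\,e_{-\lambda}\in\cE_{-\lambda-i\kappa}(X),\qquad
\|f_{\kappa,\lambda}\|\le
\exp\Bigl(\frac{Cm^2}{\reg(\operatorname{Re}\lambda)}\Bigr)\|f\| .
\]
The constant $C$ depends only on $X$.
\end{lemma}

\begin{proof}
The Laplacian of $X$ is $\Delta=\Delta_\fa-2\partial_{H_\rho}+\sum_jE_j^2$. So
$e_{-\lambda}^{-1}\Delta e_{-\lambda}$ acts on $\cS_m$ as
$\Delta_0+\sum E_j^2$, where $\Delta_0$ acts on $\cS_m^\kappa$ by the scalar
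\[
\ell_\kappa=\langle\kappa-i\lambda,\kappa-i\lambda\rangle-|\rho|^2 .
\]
Assume first that the $\ell_\kappa$ are pairwise distinct, as they are for
generic $\lambda$. For $g\in\cS_m^{\kappa_0}$, the resolvent is the finite sum
\[
\Bigl(z-\Delta_0-\sum E_j^2\Bigr)^{-1}g=\sum_{n\ge0}\ \sum_{j_1,\dots,j_n}
\frac{E_{j_n}^2\cdots E_{j_1}^2g}{\prod_{i=0}^n(z-\ell_{\kappa_i})},\qquad
\kappa_i=\kappa_0+2\beta_{j_1}+\dots+2\beta_{j_i}.
\]
Its poles are simple. So its residues $\mathsf P_\kappa$ at $z=\ell_\kappa$ are
the projections onto the eigenspaces, and $\sum\mathsf P_\kappa=I$. Put
$f_{\kappa,\lambda}=\mathsf P_\kappa f$.

A term of the sum contributes to $\mathsf P_\kappa$ only if $\kappa=\kappa_p$
for some $p$. Its denominator is then
$\prod_{i\ne p}(\ell_{\kappa_p}-\ell_{\kappa_i})$. In the tube, with
$\delta=\reg(\operatorname{Re}\lambda)$,
\[
|\operatorname{Im}(\ell_{\kappa_p}-\ell_{\kappa_i})|
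=2|\langle\kappa_p-\kappa_i,\operatorname{Re}\lambda\rangle|\ge|p-i|\,\delta .
\]
Thus $\mathsf P_\kappa$ is rational in $\lambda$, has no poles in the tube, and
\[
\|\mathsf P_\kappa\|\le\sum_{n\ge0}\sum_{p=0}^n
\frac{(Cm^2/\delta)^n}{p!\,(n-p)!}=e^{2Cm^2/\delta}.
\]

It remains to check the joint eigenvalues, and by continuity we may take
$\lambda$ generic. Order $\Lambda$ by the cone of positive roots. If
$\mathsf P_\kappa g=g\ne0$ and $\kappa'$ is minimal among the indices of the
nonzero components of $g$, then $\ell_{\kappa'}=\ell_\kappa$, so
$\kappa'=\kappa$. Hence $g$ has a nonzero component in $\cS_m^\kappa$, and all
its other components have larger index.

Each $D\in\mathbb D(X)$ is left invariant on $NA$, so it lies in
$U(\fa)+\fn\,U(\fn+\fa)$. Therefore $e_{-\lambda}^{-1}De_{-\lambda}$ acts on
$\cS_m^\kappa$ as $\Gamma(D)(\kappa-i\lambda)$ plus terms that raise the index.
Since $D$ commutes with $\Delta$, the function
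$e_{-\lambda}^{-1}(D-\Gamma(D)(\kappa-i\lambda))(ge_{-\lambda})$ lies in the
range of $\mathsf P_\kappa$. It has no component in $\cS^\kappa_m$, so it is
zero.
\end{proof}

The map $\iota(g\cdot o)=\Ad(g)\Ad(g)^*$ embeds $X$ in
$\operatorname{End}\fg$. Taking $g\in NA$ shows that its matrix entries lie in
$\cS_{m_0}$ for some $m_0$. Let $\cR$ be the algebra of $K$-invariant functions
that are polynomials in these entries. By the Weierstrass theorem and
averaging over $K$, it is dense in the $K$-invariant part of $\cE(X)$.

\begin{theorem}\label{T:orbits}
Let $\mu\ne0$ be a $K$-invariant distribution supported on finitely many
$K$-orbits. Then there are $r,c,n>0$ with
$\|\widetilde\mu\|_{\xi,r}\ge c(1+|\xi|)^{-n}$ for all $\xi\in\fa^*$. In
particular, $\widetilde\mu$ is slowly decreasing and $c_\mu\cE(X)=\cE(X)$.
\end{theorem}

\begin{proof}
Let the orbits be $K\cdot y_j$, and put $I_j=\{f\in\cR:f(y_j)=0\}$. If $\mu$
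has order $k$, it is annihilated by every function whose derivatives of order
at most $k$ vanish on $\supp\mu$. So $(\prod_jI_j)^{k+1}\mu=0$.

Take a shortest product of the ideals $I_j$, with repetitions allowed, that
annihilates $\mu$. Dropping one factor $I_j$, we find $f\in\cR$ with
$f\mu\ne0$ and $I_jf\mu=0$. Put $y=y_j$. Then
$\langle f\mu,g\rangle=g(y)\langle f\mu,1\rangle$ for all $g\in\cR$. By
density, $f\mu$ is a nonzero multiple of the invariant measure on $K\cdot y$.

Apply Lemma \ref{L:split} to $f$ and average $fe_{-\lambda}$ over $K$. This
gives
\[
f\varphi_{-\lambda}=\sum_\kappa f_{\kappa,\lambda}(o)\,
\varphi_{-\lambda-i\kappa}.
\]
Pair with $\mu$ and clear denominators. We obtain polynomials $q\ne0$ and
$q_\kappa$ with
\[
q(\lambda)\varphi_{-\lambda}(y)=\sum_\kappa q_\kappa(\lambda)\,
\widetilde\mu(\lambda+i\kappa),
\]
first in the tube and then, by analytic continuation, on all of $\fa_\cc^*$.

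By equivalence of norms on polynomials of bounded degree,
$\|q\|_{z,3}\le C\|q\|_{z,1}$ and $\|q\|_{z,1}\ge c>0$ uniformly in $z$. So
Lemma \ref{L:division} gives
\[
\sup_{|z-\xi|\le1}|\varphi_{-z}(y)|\le C(1+|\xi|)^{C}\,
\|\widetilde\mu\|_{\xi,r},\qquad r=4+\max|\kappa| .
\]
Theorem \ref{T:size} and \eqref{E:theta} finish the proof.
\end{proof}

\begin{corollary}
If $y_1,\dots,y_k$ lie in distinct $K$-orbits and $D_1,\dots,D_k\in\mathbb D(X)$
are not all zero, then $\sum_jD_jM^{y_j}$ is surjective on $\cE(X)$.
\end{corollary}

Indeed, the kernels of the summands are supported on distinct orbits, and the
$j$th has transform $\Gamma(D_j)(i\lambda)\varphi_\lambda(y_j)$. So their sum
is not zero.

\section{Surjectivity on Distributions}

\begin{theorem}\label{T:dist}
Let $\mu\in\cE'_K(X)$. Then $c_\mu\cD'(X)=\cD'(X)$ if and only if
$\widetilde\mu$ is slowly decreasing. In particular, every $M^y$ and every
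operator in Theorem \ref{T:orbits} is surjective on $\cD'(X)$.
\end{theorem}

Necessity is contained in Theorem \ref{T:template}. Sufficiency rests on the
following bound for singular supports, and is deduced from it in Appendix A.

\begin{theorem}\label{T:singular}
Let $\mu\in\cE'_K(X)$ with $\widetilde\mu$ slowly decreasing. There is $C>0$
such that, for all $v\in\cE'(X)$ and $R\ge0$,
\[
\ssupp(v*\mu)\subset X_R\quad\Longrightarrow\quad\ssupp v\subset X_{C(1+R)} .
\]
If $v*\mu$ is smooth, then so is $v$.
\end{theorem}

\begin{proof}
The last assertion follows by applying the first, with $R=0$, to all
translates of $v$. For the first we use the function
$f=\operatorname{tr}\iota\in\cS_{m_0}$. It is $K$-invariant and satisfies
$f(x)\ge e^{c_0|x|}$ for some $c_0>0$. We will estimate $f^mv$ at frequencies
whose logarithm is comparable with $m$.

Suppose that $v$ is not smooth, and let $L$ be the maximum of $|x|$ on
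$\ssupp v$. Multiplying $v$ by a cutoff function changes $v*\mu$ only by a
smooth function, so we may assume that $\supp v\subset X_{L+1}$. Write
$v*\mu=h_1+h_2$ with $\supp h_1\subset X_{R+1}$ and $h_2\in\cD(X)$.

Let $p$ be a large fixed number, let $m\to\infty$ through the integers, and put
$\tau=e^{m/p}$. We take $p$ so large that $\tau^{3k}\le e^m$ for each exponent
$k$ that arises below from the orders of $v$, $h_1$ and $\mu$, from $A_0$, or
from the growth of the Plancherel density. Any larger $p$ is also allowed.

The constants $C,C_1,C_2$ depend only on $X$ and $\mu$, and $C_\epsilon$
depends also on the number $\epsilon$ introduced below. The constant $C'$ may
depend on $v$ and $\epsilon$. The implied constants in $\lesssim$ may depend on
all fixed data, but not on $m,\xi,\lambda,\kappa,b$. All estimates are for
large $m$.

\smallskip
\emph{Step 1: away from the walls.} Let $\xi$ be dominant with
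$\tau\le|\xi|\le\tau^3$, and put
$\Psi(\lambda)=(f^mv)^\sim(\lambda,b)$. Our estimates are unchanged if
$v,h_1,h_2$ are rotated by an element of $K$, so we may take $b=eM$.

Fix $\eta_0\in\fa^*$ with $\reg(\eta_0+\eta)\ge1$ for all real $|\eta|\le4$.
Note that $|\eta_0|>4$. Let $0<\epsilon<(|\eta_0|+4)^{-1}$, and put
$r=\epsilon m$ and $\xi'=\xi+r\eta_0$. If $|\lambda-\xi'|\le4r$, then
$|\lambda-\xi|\le m$ and $\reg(\operatorname{Re}\lambda)\ge\epsilon m$. For
such $\lambda$, Lemma \ref{L:split} applied to $f^m\in\cS_{m_0m}$ gives
\[
f^me_{-\lambda}=\sum_{|\kappa|_1\le m_0m}u_{\kappa,\lambda},\qquad
u_{\kappa,\lambda}\in\cE_{-\lambda-i\kappa}(X),\qquad
\|u_{\kappa,\lambda}/e_{-\lambda}\|\le e^{C_\epsilon m},
\]
with $u_{\kappa,\lambda}$ holomorphic in $\lambda$. By \eqref{E:Cj},
$|\langle h_1,u_{\kappa,\lambda}\rangle|\lesssim e^{C_\epsilon(1+R)m}$.

Since $|\lambda+i\kappa-\xi|\le Cm$, the Laplace eigenvalue $\ell_\kappa$ of
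$u_{\kappa,\lambda}$ satisfies $|\ell_\kappa|\ge\tau^2/2$. Taking $j$ large, we
get
\[
|\langle h_2,u_{\kappa,\lambda}\rangle|
=|\ell_\kappa|^{-j}|\langle\Delta^jh_2,u_{\kappa,\lambda}\rangle|
\lesssim\tau^{-2j}e^{C'm}\lesssim1 .
\]
By \eqref{E:eigen}, therefore,
\begin{equation}\label{E:product}
|\widetilde\mu(\lambda+i\kappa)\,\langle v,u_{\kappa,\lambda}\rangle|
\lesssim e^{C_\epsilon(1+R)m}\qquad(|\lambda-\xi'|\le4r).
\end{equation}

Now let $|z-\xi'|\le r$ and $z'=z+i\kappa$. Slow decrease gives
$\|\widetilde\mu\|_{\xi,m}\ge e^{-m}$. So there is $C_1\ge1$ with
\[
\|\widetilde\mu\|_{z',C_1m}\ge e^{-m},\qquad
\|\widetilde\mu\|_{z',2C_1m}\le e^{Cm}.
\]
By \eqref{E:three} with radii $\epsilon m$, $C_1m$, $2C_1m$, we obtain
$\|\widetilde\mu\|_{z',r}\ge e^{-C_\epsilon m}$. Lemma \ref{L:division} and
\eqref{E:product} now give
$|\langle v,u_{\kappa,z}\rangle|\lesssim e^{C_\epsilon(1+R)m}$, with a new
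$C_\epsilon$. There are $O(m^l)$ values of $\kappa$, so
\[
\|\Psi\|_{\xi',\epsilon m}\lesssim e^{C_\epsilon(1+R)m}.
\]

\emph{Step 2: back to $\xi$.} Directly from \eqref{E:Cj},
$\|\Psi\|_{\xi',m}\lesssim e^{C_2(1+L)m}$, where $C_2$ does not depend on
$\epsilon$. Apply \eqref{E:three} at $\xi'$ with radii $\epsilon m$,
$\epsilon|\eta_0|m$, $m$. The exponent is
$\theta=\log|\eta_0|/\log(1/\epsilon)$. We now fix $\epsilon$ so small that
$C_2\theta\le c_0/2$. This choice does not depend on $v$, $R$ or $p$. We obtain
\[
|(f^mv)^\sim(\xi,b)|\lesssim e^{(C(1+R)+c_0L/2)m}
\]
for all $b\in B$ and all dominant $\xi$ with $\tau\le|\xi|\le\tau^3$.

For an interval $I$, let $\Pi_I$ be the spectral projection onto
$\{|\xi|\in I\}$. The integral \eqref{E:plancherel} can be taken over one
chamber. After increasing $C$, it follows that
\begin{equation}\label{E:middle}
\|\Pi_{[\tau,\tau^3]}(f^mv)\|_0\lesssim e^{\sigma m},\qquad
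\sigma=C(1+R)+c_0L/2 .
\end{equation}
The number $\sigma$ does not depend on $p$.

\smallskip
\emph{Step 3: smoothness.} Let $\chi\in\cD(X)$ be supported where
$c_0|x|\ge\sigma+1$, and put $g=\chi f^{-m}$. Then
$\sup|g|\lesssim e^{-(\sigma+1)m}$. Also $\|g\|_{C^j}\lesssim m^j$, so
multiplication by $g$ has norm $\lesssim m^j$ on $L^2_{\pm j}(X)$. For some
$k\ge0$ we have $\|f^mv\|_{-k}\lesssim e^{C'm}$.

Split $f^mv=u_-+u_0+u_+$ according to the intervals $[0,\tau)$,
$[\tau,\tau^3]$, $(\tau^3,\infty)$. Put $\Pi=\Pi_{[\tau^2,2\tau^2]}$. By
\eqref{E:middle}, $\|\Pi(gu_0)\|_0\lesssim e^{-m}$. For integers $j\ge k$,
\begin{align*}
\|\Pi(gu_-)\|_0&\lesssim\tau^{-2j}\|gu_-\|_j
\lesssim\tau^{-2j}m^j\tau^{j+k}e^{C'm},\\
\|\Pi(gu_+)\|_0&\lesssim\tau^{2j}\|gu_+\|_{-j}
\lesssim\tau^{2j}m^j\tau^{-3(j-k)}e^{C'm}.
\end{align*}
Both are $\lesssim e^{-m}$ if $j$ is large. Since $\chi v=g\,f^mv$, we conclude
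that
\[
\|\Pi_{[\tau^2,2\tau^2]}(\chi v)\|_0\lesssim e^{-m}=\tau^{-p}.
\]
For $p\ge3$ these intervals cover a half line as $m$ varies. So
$\chi v\in L^2_s(X)$ for all $s<p/2$. As $p$ is arbitrary, $\chi v$ is smooth.

Thus $v$ is smooth where $c_0|x|>\sigma+1$. This means that
$c_0L\le C(1+R)+c_0L/2+1$, which is the required bound for $L$.
\end{proof}

\section{Appendix A: From Singular Supports to Solvability}

We complete the proof of Theorem \ref{T:dist} by H\"ormander's method
\cite{Ho62}, which we reproduce in order to have it on $X$. Let
$\widetilde\mu$ be slowly decreasing, and put $T=c_{\mu^\vee}$. Let $C$ be the
constant of Theorem \ref{T:singular} for $\mu^\vee$. Put $\Omega_j=X_j$ and
$\Omega'_j=X_{C(1+j)}$ for $j\ge1$, and let both sets be empty for $j\le0$.
Then, for $v\in\cE'(X)$ and all $j$,
\begin{equation}\label{E:convex}
\ssupp Tv\subset\Omega_j\quad\Longrightarrow\quad\ssupp v\subset\Omega_j' .
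\end{equation}

Fix $f\in\cD'(X)$ and put $\mathcal N(\phi)=|\langle f,\phi\rangle|+\sup|\phi|$.
For $i\ge1$ we construct continuous seminorms $p_i$ on
$\cE(X\setminus\Omega_{i-2})$ and finite families $\Psi_i$ in
$\cD(X\setminus\Omega'_{i-2})$ such that, for all $j\ge0$,
\begin{equation}\label{E:induct}
\mathcal N(\phi)\le(2-2^{-j})\,q_j(\phi)\quad(\phi\in\cD(\Omega_j')),\qquad
q_j(\phi)=\sum_{i=1}^j\Bigl(p_i(T\phi)
+\sum_{\psi\in\Psi_i}|\langle\psi,\phi\rangle|\Bigr).
\end{equation}
For $j=0$ there is nothing to prove. Assume \eqref{E:induct} for $j$, and
suppose that no choice of $p_{j+1}$ and $\Psi_{j+1}$ gives it for $j+1$.

Take increasing seminorms $p^{(n)}$ defining the topology of
$\cE(X\setminus\Omega_{j-1})$, and a dense sequence $(\psi_i)$ in
$\cD(X\setminus\Omega'_{j-1})$. Then there are $\phi_n\in\cD(\Omega'_{j+1})$
with $\mathcal N(\phi_n)=1$ and
\[
q_j(\phi_n)+n\,p^{(n)}(T\phi_n)+n\sum_{i\le n}|\langle\psi_i,\phi_n\rangle|
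<(2-2^{-j-1})^{-1}.
\]
So $(\phi_n)$ is bounded in the Fr\'echet space of continuous functions $\phi$
supported in $\Omega'_{j+1}$ for which $T\phi$ is smooth outside
$\Omega_{j-1}$. By \eqref{E:convex} and the closed graph theorem, restriction
maps this space continuously into $\cE(X\setminus\Omega'_{j-1})$. Bounded sets
in the latter space are relatively compact, and
$\langle\psi_i,\phi_n\rangle\to0$ for each $i$. Hence $\phi_n\to0$ in
$\cE(X\setminus\Omega'_{j-1})$.

Choose $\chi\in\cD(\Omega'_j)$ equal to $1$ near $\Omega'_{j-1}$, with $\chi=0$
if $j\le1$. Then $(1-\chi)\phi_n\to0$ in $\cD(X)$. Applying \eqref{E:induct} to
$\chi\phi_n$ and letting $n\to\infty$ gives
$1\le(2-2^{-j})/(2-2^{-j-1})$, which is false. This completes the induction.

The sum $p=\sum p_i$ is a continuous seminorm on $\cD(X)$, since only finitely
many terms are nonzero on each $\cD(X_R)$. The supports of the members of
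$\Psi=\bigcup\Psi_i$ form a locally finite family. By \eqref{E:induct},
\[
|\langle f,\phi\rangle|\le2p(T\phi)+2\sum_{\psi\in\Psi}|\langle\psi,\phi\rangle|
\qquad(\phi\in\cD(X)).
\]
The Hahn--Banach theorem in $\cD(X)\oplus\ell^1(\Psi)$ yields $u\in\cD'(X)$ and
bounded scalars $a_\psi$ such that $f=u*\mu+\sum a_\psi\psi$. The last sum is
smooth, so it lies in $c_\mu\cE(X)$ by Theorem \ref{T:template}. Hence
$f\in c_\mu\cD'(X)$, and Theorem \ref{T:dist} is proved.

\end{document}
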